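\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\mod}{\operatorname{mod}\nolimits}
\newcommand{\coh}{\operatorname{coh}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\RHom}{\operatorname{RHom}\nolimits}
\newcommand{\Gproj}{\operatorname{Gproj}\nolimits}
\newcommand{\thick}{\operatorname{thick}\nolimits}
\newcommand{\cx}{\operatorname{cx}\nolimits}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\cz}{{\mathcal Z}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\Y}{{\mathbb Y}}
\newcommand{\Z}{{\mathbb Z}}
\newtheorem{theorem}{Theorem}[section]
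\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Singularity categories of cluster-tilted algebras]{The singularity categories of cluster-tilted algebras of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cluster-tilted algebra; singularity category; Gorenstein projective module; higher cluster category; weighted projective line}

\begin{abstract}
We determine all triangulated categories that are singularity categories of cluster-tilted algebras, and we classify cluster-tilted algebras of acyclic and of canonical type up to singularity equivalence. In acyclic type the classes correspond bijectively to finite acyclic quivers up to reflections. We also find the types in which every cluster-tilted algebra is CM-finite, and answer two questions of Bergh and Oppermann.
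\end{abstract}

\maketitle

\section{Introduction}

Let $\ch$ be a connected hereditary category with a tilting object, over an algebraically closed field $K$. Its orbit categories $\cc_d(\ch)=D^b(\ch)/\tau^{-1}[d-1]$, $d\geq2$, are triangulated and $d$-Calabi-Yau \cite{Ke}. The category $\cc_2(\ch)$ is the cluster category \cite{BMRRT}, and the endomorphism algebras of its cluster tilting objects are the cluster-tilted algebras of type $\ch$ \cite{BMR}. By Happel's theorem \cite{Ha2}, $\ch$ is derived equivalent to the representations of an acyclic quiver or to the coherent sheaves on a weighted projective line. One speaks of acyclic and of canonical type accordingly.

A cluster-tilted algebra $\Lambda$ is Gorenstein \cite{KR}, so its singularity category is the stable category $\underline{\Gproj}(\Lambda)$ of Gorenstein projective modules \cite{Bu}. Chen, Geng and Lu \cite{CGL} computed it in Dynkin type, treating $A$, $D$ and $E$ separately. They found coproducts of stable categories of selfinjective Nakayama algebras, and deduced the classification of these cluster-tilted algebras up to singularity equivalence.

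Other explicit descriptions are known for gentle algebras \cite{Ka}, for simple polygon-tree algebras \cite{Lu}, and for dimer tree algebras and their skew group algebras \cite{SS1,SS2}. For the last two classes Schiffler and Serhiyenko obtain the categories $\cc_3$ of Dynkin type $A$ and $D$, and they also give examples of type $E$. Bergh and Oppermann \cite{BO} proved that tame cluster-tilted algebras of acyclic type are CM-finite, gave a wild example which is not, and asked which complexities occur in wild type.

Two general results are closest to ours. Iyama and Oppermann \cite{IO} showed that $\underline{\Gproj}(\Lambda)$ is the generalized $3$-Calabi-Yau cluster category of a certain stable endomorphism algebra. Minamoto and Yamaura \cite{MY} embedded the graded singularity category of a Gorenstein trivial extension into a derived category, leaving the application to cluster-tilted algebras for later. Neither result says which categories occur, or when two of them are equivalent.

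In this paper we answer both questions, with no restriction on the type. Let $\Lambda$ come from a tilting object $T\in\ch$, and let $\cw_T$ be the wide subcategory generated by the objects $X$ with $\Hom(T,X)=0=\Hom(X,T)$. A short computation turns the theorem of Iyama and Oppermann into an equivalence
$$\underline{\Gproj}(\Lambda)\simeq\cc_3(\cw_T),$$
and we show that $D^b(\cw_T)$ is a complete invariant for singularity equivalence, see Theorem \ref{theorem structure}. The main work is to find the categories $\cw_T$. In acyclic type they are exactly the categories $\mod K\Delta$, where $\Delta$ is an arbitrary finite acyclic quiver, see Theorem \ref{theorem acyclic}. The description by selfinjective algebras in \cite{CGL} survives precisely when all components of $\Delta$ have type $A$, and it already fails for an algebra of type $\widetilde D_5$. Canonical type adds, up to derived equivalence, exactly the categories $\coh\Y\times(\mod K)^m$ with $\Y$ tubular or wild and $m\geq0$, see Theorem \ref{theorem all}.

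We then prove a dichotomy, see Theorem \ref{theorem dichotomy}. If $\ch$ is Dynkin, Euclidean, of rank two, or tubular of type $(3,3,3)$, all cluster-tilted algebras of type $\ch$ are CM-finite. In every other case one of them has singularity category $\cc_3(\ch)$. The two questions of \cite{BO} are answered in Corollary \ref{corollary complexity}. We do not list the quivers $\Delta$ that occur for each fixed $\ch$, but for a given CM-finite algebra Corollary \ref{corollary lattice} computes $\Delta$ by linear algebra.

\section{Preliminaries}

All functors are $K$-linear, $D=\Hom_K(-,K)$, and $\ch$ is either $\mod KQ$ for a connected finite acyclic quiver $Q$, or $\coh\X$ for a weighted projective line $\X$. We put $\cd=D^b(\ch)$. The symbol $\tau$ always denotes the autoequivalence of $\cd$ with $\Hom(X,Y[1])\cong D\Hom(Y,\tau X)$, and $\langle-,-\rangle$ is the Euler form. As in \cite{CGL}, $S_l$ is the path algebra of the oriented $l$-cycle modulo the paths of length $l-1$, for $l\geq3$.

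\subsection{Hereditary categories}
A full subcategory of $\ch$ is \emph{wide} if it is closed under kernels, cokernels and extensions. Such a subcategory $\cw$ is hereditary, and $D^b(\cw)$ is the thick subcategory of $\cd$ formed by the complexes with cohomology in $\cw$. An example is
$$X^\perp=\{Y\in\ch\mid\Hom(X,Y)=0=\Ext^1(X,Y)\}.$$
If two thick subcategories $\ca,\ca'$ generate $\cd$ and $\Hom(\ca,\ca')=0$, then $\ca'$ is the right orthogonal of $\ca$, $\ca$ is the left orthogonal of $\ca'$, and $K_0(\cd)=K_0(\ca)\oplus K_0(\ca')$.

An object $X\in\ch$ is \emph{rigid} if $\Ext^1(X,X)=0$. A rigid object is \emph{exceptional} if it is indecomposable, in which case $\End(X)=K$, and \emph{tilting} if it generates $\cd$. It has at most $\operatorname{rank}K_0(\ch)$ non-isomorphic indecomposable summands, with equality exactly when it is tilting. A tilting object $T$ defines a torsion pair \cite{HRS}
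$$\ct=\{X\mid\Ext^1(T,X)=0\},\qquad \cf=\{X\mid\Hom(T,X)=0\},$$
and $\ct$ consists of the quotients of the objects $T^m$. We use the following known facts.

\begin{enumerate}
\item[(H1)] If $U$ is an exceptional module or an exceptional vector bundle, then $U^\perp\simeq\mod H$ for a hereditary algebra $H$. See \cite{GL2} for modules; for bundles this is due to H\"ubner and Lenzing, see \cite[Theorem 4.2]{CB2}. The wide subcategory generated by a rigid module over a hereditary algebra also has this form \cite{CB1}.

\item[(H2)] The perpendicular category of an exceptional simple sheaf is equivalent, preserving rank, to $\coh\X'$, where $\X'$ arises by lowering the corresponding weight by one \cite[Theorem 9.5]{GL2}. If a tilting sheaf is written as $T_+\oplus T_0$, with $T_+$ a bundle and $T_0$ of finite length, then $T_0^\perp$ is the category of sheaves on a weighted projective line, and $T_+$ is tilting in it \cite{LM2}.

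\item[(H3)] The category $\coh\X$ is derived equivalent to a hereditary algebra exactly when $\X$ is domestic, and the algebra is then Euclidean \cite{GL1}. If $\X$ is wild, $\tau$ raises the slope of bundles and their Auslander-Reiten components have shape $\Z A_\infty$ \cite{LP}. If $\X$ is tubular, every indecomposable sheaf is semistable, and for each slope some autoequivalence of $\cd$ maps the semistable sheaves of that slope onto the sheaves of finite length \cite{LM1,LM3}. Derived equivalent weighted projective lines are isomorphic \cite{LM3}.

\item[(H4)] Let $H$ be a connected representation-infinite hereditary algebra and $Z\neq0$ a module. If $Z$ is preinjective, every entry of the dimension vector of $\tau^mZ$ tends to infinity as $m\to\infty$. If $H$ is wild and $Z$ is regular, this holds for both $\tau^{m}Z$ and $\tau^{-m}Z$. See \cite{DR} for the tame case and \cite{Ker} for the wild case.
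\end{enumerate}

\subsection{Cluster-tilted algebras and Gorenstein projective modules}
We consider basic connected cluster-tilted algebras. After replacing $\ch$ by a derived equivalent category of the same kind, each has the form
$$\Lambda_T=\End_{\cc_2(\ch)}(T)$$
for a basic tilting object $T\in\ch$ \cite{BMRRT,BKL}. Put
$$A=\End_\ch(T),\qquad E=\Hom_\cd(T,\tau^{-1}T[1])\cong\Ext^2_A(DA,A).$$
Then $A$ has global dimension at most two, and $\Lambda_T=A\oplus E$ is the tensor algebra of $E$ over $A$ \cite{ABS,Am}.

We identify the singularity category of a Gorenstein algebra $\Lambda$ with $\underline{\Gproj}(\Lambda)$. Two algebras are \emph{singularity equivalent} if their singularity categories are triangle equivalent, and $\Lambda$ is \emph{CM-finite} if $\underline{\Gproj}(\Lambda)$ has finitely many indecomposable objects up to isomorphism.

\begin{theorem}\cite[Theorem 1.2 and Corollary 1.3]{IO}\label{theorem IO}
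Let $A$ have global dimension at most two, and suppose that the tensor algebra $\widetilde A$ of $\Ext^2_A(DA,A)$ is finite dimensional. Then $\underline{\Gproj}(\widetilde A)$ is triangle equivalent to Amiot's $3$-Calabi-Yau cluster category of $\Gamma=\underline{\End}_A(\widetilde A)$.
\end{theorem}

Amiot's category is the triangulated hull of $D^b(\mod\Gamma)/\tau^{-1}[2]$, and depends only on the derived equivalence class of $\Gamma$. If $\Gamma$ is derived equivalent to a hereditary category $\cw$, it equals the orbit category $\cc_3(\cw)$ by Keller's theorem \cite{Ke}. We allow $\cw$ to be disconnected or zero, and write $\cc_3(\Delta)$ for $\cc_3(\mod K\Delta)$. This category is also called the $2$-cluster category of $\Delta$.

\section{The wide subcategory of a tilting object}

\begin{definition}
For a tilting object $T\in\ch$, let
$$\cz_T=\{X\in\ch\mid\Hom(T,X)=0=\Hom(X,T)\},$$
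and let $\cw_T$ be the smallest wide subcategory of $\ch$ containing $\cz_T$.
\end{definition}

Write $\tau^{-1}T=M\oplus P[1]$ with $M,P\in\ch$. Here $P$ is projective, and it is zero unless $T$ has an injective summand. We fix the notation
\begin{equation}\label{equation RN}
0\rightarrow R\rightarrow M\rightarrow N\rightarrow0,\qquad R\in\ct,\ N\in\cf,
\end{equation}
for the canonical sequence of $M$.

\begin{proposition}\label{proposition W}
\begin{enumerate}
\item[(a)] $N\in\cz_T$, and $\Ext^1(N,X)=0$ for all $X\in\cz_T$.
\item[(b)] $R$ is rigid, $\cw_T=(R\oplus P)^\perp$, and $N$ is a tilting object of $\cw_T$.
\item[(c)] If $X,Y\in\cz_T$, then $\tau X\in\ct$ and $\Hom(\tau X,Y)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Since $\Hom(\tau^{-1}T,T)\cong D\Ext^1(T,T)=0$, we have $\Hom(M,T)=0$. Hence $\Hom(N,T)=0$ and $N\in\cz_T$. For $X\in\cz_T$, Serre duality gives
$$\Ext^1(M,X)\oplus\Hom(P,X)\cong D\Hom(X,T)=0.$$
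Also $\Hom(R,X)=0$, because $X\in\cf$. The exact sequence
$$\Hom(R,X)\rightarrow\Ext^1(N,X)\rightarrow\Ext^1(M,X)\rightarrow\Ext^1(R,X)\rightarrow0$$
shows that $\Ext^1(N,X)=0$ and $X\in(R\oplus P)^\perp$.

(b) The space $\Ext^1(R,M)$ is a quotient of $\Ext^1(M,M)=0$, and $\Hom(R,N)=0$. So $R$ is rigid. The subcategories $\thick(R\oplus P)$ and $\thick(N)$ generate $\cd$, since $\tau^{-1}T$ does. By the proof of (a) there are no nonzero morphisms from the first to the second. Thus $\thick(N)$ is the right orthogonal of $\thick(R\oplus P)$, and
$$(R\oplus P)^\perp=\ch\cap\thick(N)\subseteq\cw_T\subseteq(R\oplus P)^\perp.$$
It follows that the rigid object $N$ generates $D^b(\cw_T)$.

(c) A tilting module is faithful, so $X$ has no nonzero projective summand, and $\tau X\in\ch$. Now $\Ext^1(T,\tau X)\cong D\Hom(X,T)=0$, so $\tau X\in\ct$, whereas $Y\in\cf$.
\end{proof}

\begin{lemma}\label{lemma recover}
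Let $\cw,\cw'$ be hereditary categories with tilting objects. If $\cc_3(\cw)$ and $\cc_3(\cw')$ are triangle equivalent, so are $D^b(\cw)$ and $D^b(\cw')$.
\end{lemma}
\begin{proof}
The blocks of the triangulated category $\cc_3(\cw)$ correspond to those of $\cw$, so we may assume that $\cw$ and $\cw'$ are connected. By \cite{Ha2} and (H3), we may take each to be $\mod K\Delta$ or $\coh\Y$ with $\Y$ not domestic.

The Auslander-Reiten quiver of $\cc_3(\cw)$ is that of $D^b(\cw)$ modulo $\tau^{-1}[2]$. If $\Delta$ is Dynkin with Coxeter number $h$, then $[2]=\tau^{-h}$ and we get $\Z\Delta/\tau^{h+1}$. If $\Delta$ is not Dynkin, the components with finitely many $\tau$-orbits are two copies of $\Z\Delta$. For $\coh\Y$ there is no such component. So the three cases are distinguished, and in the first two we recover $\Z\Delta$, which determines $D^b(\mod K\Delta)$ \cite{Ha1}.

It remains to treat an equivalence $\Phi:\cc_3(\coh\Y)\rightarrow\cc_3(\coh\Y')$. The indecomposable objects of $\cc_3(\coh\Y)$ are the $X$ and $X[1]$, for $X$ an indecomposable sheaf. For sheaves $X,Y$ we have
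\begin{gather*}
\Hom_{\cc_3}(X,Y)=\Hom(X,Y),\qquad\Hom_{\cc_3}(X,Y[1])=\Ext^1(X,Y),\\
\Hom_{\cc_3}(Y[1],X)=\Ext^1(Y,\tau^{-1}X).
\end{gather*}
Let $L$ be an ordinary simple sheaf. By these formulas, an indecomposable object $X$ of $\cc_3(\coh\Y)$ is a bundle if and only if
$$\Hom_{\cc_3}(X,L)\neq0=\Hom_{\cc_3}(L,X).$$
Composing $\Phi$ with a shift, we may assume that $\Phi L$ is a sheaf. It is fixed by $\tau$ and has endomorphism ring $K$. If $\Y'$ is wild, it has finite length by (H3). If $\Y'$ is tubular, we can arrange this by an autoequivalence of $D^b(\coh\Y')$, which descends to the orbit category. Then $\Phi L$ is an ordinary simple sheaf.

Hence $\Phi$ restricts to an equivalence between the categories of bundles that preserves $\Ext^1$. Applying it and its inverse to tilting bundles shows that the two Grothendieck groups have the same rank. So $\Phi$ sends a tilting bundle to a tilting bundle with the same endomorphism algebra, and the derived categories are equivalent.
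\end{proof}

\begin{theorem}\label{theorem structure}
For every cluster-tilted algebra $\Lambda_T=A\oplus E$ there is a triangle equivalence
$$\underline{\Gproj}(\Lambda_T)\simeq\cc_3(\cw_T),$$
and $\cw_T$ is derived equivalent to $\End_A(E)$. Two cluster-tilted algebras $\Lambda_T$ and $\Lambda_{T'}$, possibly of different types, are singularity equivalent if and only if $\cw_T$ and $\cw_{T'}$ are derived equivalent.
\end{theorem}
\begin{proof}
Since $\Ext^1(T,R)=0$, we have $E=\Ext^1(T,M)\cong\Ext^1(T,N)$ as right $A$-modules. So the equivalence $\RHom(T,-):\cd\rightarrow D^b(\mod A)$ sends $T$ to $A$ and $N[1]$ to $E$. In particular $\Hom_A(E,A)=\Hom(N[1],T)=0$, and
$$\underline{\End}_A(A\oplus E)=\End_A(E)\cong\End_\ch(N).$$
By Proposition \ref{proposition W}(b), this algebra is derived equivalent to $\cw_T$. The statements now follow from Theorem \ref{theorem IO} and Lemma \ref{lemma recover}.
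\end{proof}

The next result extends the numerical classification in type $E$ given in \cite{CGL}, in the sense that it provides a complete numerical invariant for all CM-finite cluster-tilted algebras. Let $e_j$ be the idempotents of $A$ given by the indecomposable summands $T_j$ of $T$. Let $\mathsf L_T\subseteq K_0(A)$ be the subgroup spanned by the dimension vectors of the modules $e_jE$, with the form $\langle x,y\rangle+\langle y,x\rangle$.

\begin{corollary}\label{corollary lattice}
The algebra $\Lambda_T$ is CM-finite if and only if $\mathsf L_T$ is positive definite. In that case $\mathsf L_T$ is the root lattice of a union $\Delta$ of Dynkin diagrams, and $\underline{\Gproj}(\Lambda_T)\simeq\cc_3(\Delta)$. In all cases, the Cartan determinant of $\Lambda_T$ is the Gram determinant of $\mathsf L_T$.
\end{corollary}
\begin{proof}
Let $p:K_0(\cd)\rightarrow K_0(\cw_T)$ be the projection along $K_0(\thick(R\oplus P))$. The sequence (\ref{equation RN}) is a direct sum of sequences, one for each $T_j$. If $N_j$ is the corresponding summand of $N$, then $[N_j]=p\tau^{-1}[T_j]$, and $N_j[1]$ corresponds to $e_jE$. So $\mathsf L_T\cong K_0(\cw_T)$. This lattice is positive definite exactly when all blocks of $\cw_T$ are of Dynkin type, and the first two claims follow.

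The entries of the Cartan matrix of $\Lambda_T$ are
$$\dim\Hom(T_i,T_j)+\dim\Ext^1(T_i,N_j)=\langle T_i,(1-p\tau^{-1})T_j\rangle.$$
The Euler forms of $\ch$ and $\cw_T$ have determinant $1$. So the Cartan determinant is $\det(1-p\tau^{-1})$, which may be computed on the image $K_0(\cw_T)$ of $p$. For $x,y\in K_0(\cw_T)$ we have
$$\langle(1-p\tau^{-1})x,y\rangle=\langle x,y\rangle-\langle\tau^{-1}x,y\rangle=\langle x,y\rangle+\langle y,x\rangle,$$
which proves the last claim.
\end{proof}

\section{Application: cluster-tilted algebras of acyclic type}

Let $\Delta$ be a nonempty finite acyclic quiver, not necessarily connected. Define $\widehat\Delta$ by adding two vertices $s,t$ and, for every sink $d$ of $\Delta$, two arrows $s\rightarrow d\rightarrow t$. Then $\widehat\Delta$ is connected and acyclic, and $t$ is its only sink. We regard $\mod K\Delta$ as the wide subcategory of representations of $\widehat\Delta$ that vanish at $s$ and $t$.

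\begin{proposition}\label{proposition realize quiver}
There is a tilting $K\widehat\Delta$-module $T$ with $\cw_T=\mod K\Delta$.
\end{proposition}
\begin{proof}
Let $U$ be the simple injective module at $s$. We take its Bongartz completion. For $i\neq s$, let $P_i$ be the indecomposable projective module at $i$, and let
$$0\rightarrow P_i\rightarrow T_i\rightarrow U\otimes\Ext^1(U,P_i)\rightarrow0$$
be the universal extension. Then $T=U\oplus\bigoplus_{i\neq s}T_i$ is rigid and generates $\cd$. There is no arrow $s\rightarrow t$, so $T_t=P_t$. If $X\in\cz_T$, then $\Hom(X,U)=0=\Hom(P_t,X)$, that is, $X_s=0=X_t$. Hence $\cw_T\subseteq\mod K\Delta$.

For the other inclusion it suffices to show that the module $X=K\Delta$ lies in $\cz_T$. We have $\Hom(X,U)=0$. We also have $\Hom(X,P_i)=0$, because the socle of $P_i$ is supported at $t$ and $X_t=0$. So $\Hom(X,T)=0$.

Let $X'\subseteq X$ be the image of a morphism $T\rightarrow X$. Then $\Ext^1(U,X')=0$. As $X'_s=0$, we have $\Ext^1(U,X')=\bigoplus_dX'_d$, where $d$ runs through the sinks of $\Delta$. But the socle of $X$ is supported at these sinks. Thus $X'=0$, and $\Hom(T,X)=0$.
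\end{proof}

\begin{theorem}\label{theorem acyclic}
The singularity categories of the cluster-tilted algebras of acyclic type are exactly the categories $\cc_3(\Delta)$, where $\Delta$ is a finite acyclic quiver, possibly empty or disconnected. This gives a bijection between the singularity equivalence classes of these algebras and the finite acyclic quivers up to isomorphism and reflections at sinks and sources.
\end{theorem}
\begin{proof}
By Proposition \ref{proposition W}(b) and (H1), $\cw_T\simeq\mod K\Delta$ for some $\Delta$. Every nonempty $\Delta$ occurs by Proposition \ref{proposition realize quiver}, and the empty quiver occurs for hereditary algebras. Two path algebras are derived equivalent exactly when their quivers are related by reflections \cite{Ha1}. Now apply Theorem \ref{theorem structure}.
\end{proof}

The algebra $S_l$ is cluster-tilted of Dynkin type, with stable Auslander-Reiten quiver $\Z A_{l-2}/\tau^l$. So the theorem gives the known equivalence $\underline{\mod}S_l\simeq\cc_3(A_{l-2})$, compare \cite{HJ}. The results of \cite{CGL} show that for $Q$ Dynkin all components of $\Delta$ have type $A$. Corollary \ref{corollary lattice} explains why, in their tables, a factor $\underline{\mod}S_l$ contributes $l-1$ to the Cartan determinant.

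Following \cite{BO}, let $\cx\Lambda$ be the supremum, over $X,Y\in D^b(\mod\Lambda)$, of the least integer $c\geq0$ such that $\dim\Hom(X,Y[n])=O(n^{c-1})$ as $n\rightarrow\infty$.

\begin{lemma}\label{lemma complexity}
Let $\Lambda$ be Gorenstein with $\underline{\Gproj}(\Lambda)\simeq\cc_3(\Delta)$. If $\Delta$ is empty, then $\cx\Lambda=0$. Otherwise $\cx\Lambda$ is the largest of the values attached to the components of $\Delta$, where a Dynkin, Euclidean or wild component has value $1$, $2$ or $\infty$ respectively.
\end{lemma}
\begin{proof}
We argue as in \cite[Sections 2--4]{BO}. For large $n$ the spaces $\Hom(X,Y[n])$ can be computed in the singularity category \cite{Bu}. There it suffices to treat connected $\Delta$ and to take for $X$ and $Y$ the generator $H=K\Delta$. In the Dynkin case $H$ is periodic under the shift. Otherwise, since $[2]\cong\tau$ on $\cc_3(\Delta)$, we have for $m\geq0$
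$$\Hom_{\cc_3}(H,H[-2m])\cong\tau^{-m}H,\qquad\Hom_{\cc_3}(H,H[-2m-1])=0.$$
The dimension of $\tau^{-m}H$ grows linearly in the Euclidean case and exponentially in the wild case \cite[Proposition 3.1]{BO}. The Calabi-Yau property transfers this to positive shifts.
\end{proof}

\begin{corollary}\label{corollary selfinjective}
A cluster-tilted algebra with singularity category $\cc_3(\Delta)$ is singularity equivalent to a selfinjective algebra if and only if every component of $\Delta$ has type $A$. For every $r\geq4$ there is a cluster-tilted algebra of type $\widetilde D_{r+1}$ for which this fails.
\end{corollary}
\begin{proof}
If all components have type $A$, take a product of algebras $S_l$. Conversely, let $\Sigma$ be selfinjective with $\underline{\mod}\Sigma\simeq\cc_3(\Delta)$, and let $\nu$ be its Nakayama functor. The Serre functor is $\Omega\nu\cong\Omega^{-3}$, so the non-projective simple $\Sigma$-modules are $\Omega$-periodic. Hence $\cx\Sigma\leq1$, and all components of $\Delta$ are Dynkin by Lemma \ref{lemma complexity}.

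So $\Sigma$ is representation-finite, with stable components $\Z\Delta_i/\tau^{h_i+1}$. By the classification of such algebras (see \cite{As}), a stable component $\Z\Delta_i/\tau^{n}$ of type $D$ or $E$ has $(h_i-1)\mid3n$. Here this would give $(h_i-1)\mid6$, which is impossible because $h_i$ is even and at least $6$.

Finally, orient $\Delta=D_r$ towards the end of its longest arm. Then $\widehat\Delta$ has type $\widetilde D_{r+1}$, and Proposition \ref{proposition realize quiver} applies.
\end{proof}

\section{Cluster-tilted algebras of wild type}

In this section we construct tilting objects with $\cw_T=\ch$. The first lemma is of a well-known kind in the theory of wild hereditary algebras, going back to Kerner and Lukas, see \cite{Ker}. We include a proof.

\begin{lemma}\label{lemma cogenerate}
Let $H$ be a connected representation-infinite hereditary algebra with Auslander-Reiten translation $\sigma$. Let $Z\neq0$ be preinjective, or let $H$ be wild and $Z\neq0$ regular. If $Y$ is preprojective, then $\sigma^mZ$ cogenerates $Y$ for all large $m$.
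\end{lemma}
\begin{proof}
We may assume that $Z$ is indecomposable. Put $Z_m=\sigma^mZ$, and let $Y'$ be the intersection of the kernels of all morphisms $Y\rightarrow Z_m$. Then $X=Y/Y'$ embeds in a power of $Z_m$.

We claim that $\Hom(Z_{m-1},X)=0$ for large $m$. If $Z$ is preinjective, this follows from $\Hom(Z_{m-1},Z_m)\cong D\Ext^1(Z_{m-1},Z_{m-1})=0$. If $Z$ is regular, the image $X'$ of a nonzero morphism $Z_{m-1}\rightarrow X$ is regular, and $\dim X'\leq\dim Y$. Since $\sigma^{-1}$ is right exact, $\sigma^{1-m}X'$ is a quotient of $Z$. Its dimension depends only on $m$ and the dimension vector of $X'$, and there are finitely many such vectors. By (H4) this is impossible for large $m$.

Thus $\Ext^1(X,Z_m)=0$, and the restriction map $\Hom(Y,Z_m)\rightarrow\Hom(Y',Z_m)$ is surjective. It is also zero, so $\Hom(Y',Z_m)=0$. If $Y'\neq0$, it has a summand $\sigma^{-j}P'$ with $j\geq0$ and $P'\neq0$ projective. By (H4), $\Hom(\sigma^{-j}P',Z_m)=\Hom(P',Z_{m+j})$ is nonzero for large $m$, uniformly in $j$ and $P'$. Hence $Y'=0$.
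\end{proof}

We now use a setting familiar from work of Strauss \cite{St} and of Crawley-Boevey and Kerner \cite{CBK}. Let $U\in\ch$ be an exceptional bundle or a non-projective exceptional module. Identify $U^\perp$ with $\mod H$ by (H1), and let $\sigma$ be the Auslander-Reiten translation of $D^b(U^\perp)$. Consider the almost split sequence
$$0\rightarrow\tau U\rightarrow Z\rightarrow U\rightarrow0.$$
Applying $\Hom(U,-)$ shows that $Z\in U^\perp$. For $X\in D^b(U^\perp)$ we have $\RHom(X,\tau U)=0$, and so
\begin{equation}\label{equation ZU}
\RHom(X,Z)\xrightarrow{\ \sim\ }\RHom(X,U).
\end{equation}
Every block of $\mod H$ contains a nonzero summand of $Z$, since otherwise it would split off from the connected category $\cd$. Taking $X=Z$ in (\ref{equation ZU}), we also get
\begin{equation}\label{equation brick}
\Hom(\tau U,U)=0\ \Longrightarrow\ \End(Z)=K\ \text{ and }\ \Ext^1(Z,Z)\cong\Ext^1(\tau U,U).
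\end{equation}

\begin{lemma}\label{lemma far}
Let $H_1$ be a representation-infinite block of $H$, and $Z_1$ the component of $Z$ in $\mod H_1$. Suppose that $Z_1$ is preinjective, or that $H_1$ is wild and $Z_1$ is regular. Put $V_m=\sigma^{-m}H_1$. For large $m$ the following hold.
\begin{enumerate}
\item[(a)] $\Ext^1(V_m,U)=0$, $\tau^{-1}V_m\in\ch$, and $\Hom(V_m\oplus U,\tau^{-1}V_m)=0$.
\item[(b)] Every indecomposable summand $V$ of $V_m$ satisfies $\Hom(V,U)\neq0$ and $\dim\Ext^1(V,\tau^{-1}V)\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{equation ZU}), $\Ext^1(V_m,U)=\Ext^1(V_m,Z_1)=0$ for all $m\geq0$. Let $V$ be a summand of $V_m$. Complete the universal morphism to a triangle
$$Y\rightarrow\sigma^{-1}V\rightarrow U^b\rightarrow Y[1],\qquad b=\dim\Hom(\sigma^{-1}V,U).$$
Then $\RHom(Y,U)=0$, so $\tau Y\in D^b(U^\perp)$. For $X\in D^b(U^\perp)$ there are natural isomorphisms
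$$D\Hom(X,\tau Y[1])\cong\Hom(Y,X)\cong\Hom(\sigma^{-1}V,X)\cong D\Hom(X,V[1]).$$
Hence $Y\cong\tau^{-1}V$. This object has cohomology in degrees $\leq0$, and the triangle puts its cohomology in degrees $\geq0$. We obtain an exact sequence in $\ch$
\begin{equation}\label{equation tau}
0\rightarrow\tau^{-1}V\rightarrow\sigma^{-1}V\rightarrow U^b\rightarrow0.
\end{equation}

(a) Take $V=V_m$. As $\sigma^{-1}V_m\in U^\perp$, we get $\Hom(U,\tau^{-1}V_m)=0$. A morphism $V_m\rightarrow\tau^{-1}V_m$ is the same as a morphism $f:V_m\rightarrow V_{m+1}$ with $gf=0$ for all $g:V_{m+1}\rightarrow U$. By (\ref{equation ZU}), then $gf=0$ for all $g:V_{m+1}\rightarrow Z_1$. So $\sigma^mf:H_1\rightarrow\sigma^{-1}H_1$ is annihilated by all morphisms $\sigma^{-1}H_1\rightarrow\sigma^mZ_1$. For large $m$, Lemma \ref{lemma cogenerate} gives $f=0$.

(b) Let $V=\sigma^{-m}P'$ with $P'$ indecomposable projective. By (H4), the numbers
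$$a=\dim\Hom(V,U)=\dim\Hom(P',\sigma^mZ_1),\qquad b=\dim\Hom(P',\sigma^{m+1}Z_1)$$
tend to infinity. Applying $\Hom(V,-)$ to (\ref{equation tau}) gives
$$\dim\Ext^1(V,\tau^{-1}V)\geq ab-\dim\Hom(P',\sigma^{-1}P'),$$
and the last term does not depend on $m$.
\end{proof}

\begin{theorem}\label{theorem wild}
Let $\ch=\mod KQ$ with $Q$ wild with at least three vertices, or $\ch=\coh\X$ with $\X$ wild. Then $\ch$ has a tilting object $T$ with $\tau^{-1}T\in\ch$ and $\Hom(T,\tau^{-1}T)=0$. Consequently $\cw_T=\ch$ and
$$\underline{\Gproj}(\Lambda_T)\simeq\cc_3(\ch).$$
In the case of sheaves, $T$ can be chosen to be a bundle.
\end{theorem}
\begin{proof}
We apply Lemma \ref{lemma far} twice. First we find an object $U_0$ that satisfies its hypotheses. Denote the associated data by $H_0$ and $Z_0$.

For $\mod KQ$, choose a vertex $s$ such that $Q\setminus\{s\}$ is representation-infinite. This is possible because $Q$ contains a multiple arrow or a full Euclidean subquiver, and in either case a vertex is left over. Let $U_0$ be the indecomposable injective module at $s$. It is not projective, as $Q$ is connected and not Dynkin. Its left perpendicular category is $\mod K(Q\setminus\{s\})$, and $\tau$ gives a derived equivalence between this category and $U_0^\perp$. So $H_0$ has a representation-infinite block. By (\ref{equation ZU}), $Z_0$ is an injective $H_0$-module.

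For $\coh\X$, let $U_0=\co(\vec c)$. The category $U_0^\perp$ has the tilting object $\bigoplus_{0\leq\vec x<\vec c}\co(\vec x)$, whose endomorphism algebra is the path algebra of a wild star. So $H_0$ is connected and wild. Since $\tau$ raises slopes, $\Hom(\tau U_0,U_0)=0$, and $Z_0$ is indecomposable by (\ref{equation brick}). Suppose that $Z_0=\sigma^{-j}P'$ with $P'$ projective. By (\ref{equation ZU}), $\sigma^{-j}H_0\oplus U_0$ is then a tilting sheaf whose endomorphism algebra is the one-point extension of $H_0$ by $P'$. This algebra is hereditary, contradicting (H3). So $Z_0$ is regular or preinjective.

In both cases Lemma \ref{lemma far} gives an exceptional object $U$ with
$$\tau^{-1}U\in\ch,\qquad\Hom(U,\tau^{-1}U)=0,\qquad\dim\Ext^1(U,\tau^{-1}U)\geq2.$$
It is not projective. In the case of sheaves it is a bundle, since $\Hom(U,U_0)\neq0$. Let $H$ and $Z$ be the data associated with $U$. By (\ref{equation brick}), $Z$ is indecomposable and $\langle Z,Z\rangle<0$. Hence $H$ is connected and wild, and $Z$ is regular.

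Apply Lemma \ref{lemma far} to $U$, and put $T=V_m\oplus U$ for large $m$. This is a tilting object with $\tau^{-1}T\in\ch$. In the case of sheaves it is a bundle, by part (b) of that lemma. By part (a), $\tau^{-1}V_m$ is a summand of $N$, and $R$ is a subobject of $\tau^{-1}U$. Since $\RHom(R,\tau^{-1}V_m)=0$, the object $R$ lies in $\thick(\tau^{-1}U)$. So $R=0$ or $R=\tau^{-1}U$. The second case is impossible, because $R\in\ct$ and $\Ext^1(U,\tau^{-1}U)\neq0$. Thus $R=0=P$, and the claims follow from Proposition \ref{proposition W}(b) and Theorem \ref{theorem structure}.
\end{proof}

Bergh and Oppermann \cite{BO} ask which values $\cx\Lambda$ takes for cluster-tilted algebras of wild acyclic type, and whether all these values occur in each wild type.

\begin{corollary}\label{corollary complexity}
The values are exactly $0$, $1$, $2$ and $\infty$. The value $\infty$ occurs for every wild quiver with at least three vertices. The value $2$ does not occur for the wild quiver with three arrows $1\rightarrow2$ and one arrow $2\rightarrow3$.
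\end{corollary}
\begin{proof}
Theorem \ref{theorem acyclic} and Lemma \ref{lemma complexity} exclude all other values. Examples for $0,1,2$ are given in \cite{BO}, and $\infty$ occurs by Theorem \ref{theorem wild}. If $\cx\Lambda_T=2$, then $\cw_T$ has a Euclidean block, so the Tits form $q$ of $Q$ has a nonzero integral zero. For the given quiver,
$$4q(x,y,z)=(2x-3y)^2+(2z-y)^2-6y^2.$$
There is no such zero, since $6$ is not a sum of two rational squares.
\end{proof}

\section{Cluster-tilted algebras of canonical type}

We first restrict the shape of $\cw_T$ for a tilting sheaf $T=T_+\oplus T_0$.

\begin{lemma}\label{lemma shape}
Every indecomposable sheaf of finite length in $\cz_T$ is simple. The category $\cw_T$ is derived equivalent either to $\mod K\Delta$ for an acyclic quiver $\Delta$, or to $\coh\Y\times(\mod K)^m$ with $\Y$ not domestic and $m\geq0$.
\end{lemma}
\begin{proof}
An indecomposable sheaf $X$ of finite length which is not simple has $\Hom(\tau X,X)\neq0$. So the first claim follows from Proposition \ref{proposition W}(c).

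Suppose that $R$ has an indecomposable summand $U$ which is a bundle. Then $U$ is exceptional, and $\cw_T$ is generated by the rigid object $N$ of $U^\perp$. By (H1) it is the module category of a hereditary algebra.

Otherwise $R$ has finite length. Then $N=\tau^{-1}T_+\oplus N_0$ with $N_0$ of finite length, and $N_0$ is semisimple by the first claim. By (H2), $\End(T_+)$ is connected. So every block of $\End(N)$, except the one containing $\End(T_+)$, is Morita equivalent to $K$. Apply Happel's theorem \cite{Ha2} and (H3) to the remaining block.
\end{proof}

To realize the categories of the second kind, we start from a suitable tilting bundle on $\Y$ and then increase one weight.

\begin{lemma}\label{lemma detect}
Let $\Y$ be tubular or wild. There are a tilting bundle $V$ and an exceptional simple sheaf $L$ on $\Y$ with the following property: for every nonzero $f:V\rightarrow\tau^{-1}V$ there is $g:\tau^{-1}V\rightarrow L$ with $gf\neq0$.
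\end{lemma}
\begin{proof}
In the wild case take $V$ from Theorem \ref{theorem wild}, and any $L$.

In the tubular case let $V'=\bigoplus_{0\leq\vec x\leq\vec c}\co(\vec x)$ and $L'=\co(r\vec c)$. For large $r$, each indecomposable summand of $V'\oplus\tau^{-1}V'$ has smaller slope than $L'$ and embeds in $L'$. So the pair $(V',L')$ has the stated property for morphisms. Choose an autoequivalence $\Phi$ as in (H3) for the slope of $L'$. As $L'$ is stable and exceptional, $L=\Phi L'$ is an exceptional simple sheaf. Every indecomposable summand of $V=\Phi V'$ is a shift of a bundle and has a nonzero morphism to $L$, so it is a bundle. Since $\Phi$ commutes with $\tau$, the pair $(V,L)$ is as required.
\end{proof}

\begin{proposition}\label{proposition realize sheaves}
Let $\Y$ be tubular or wild, and $m\geq0$. There is a tilting sheaf $T$ on some weighted projective line such that $\cw_T$ is derived equivalent to $\coh\Y\times(\mod K)^m$.
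\end{proposition}
\begin{proof}
Take $V$ and $L$ from Lemma \ref{lemma detect}, and let $w\geq2$ be the weight of the point supporting $L$. Put $l=2m+1$, and let $\X$ be obtained from $\Y$ by raising this weight to $w+l$. Denote the simple sheaves of $\X$ at this point by $L_j$, $j\in\Z/(w+l)$, where $\tau L_j=L_{j-1}$. Write $[i,j]$ for the uniserial sheaf with composition factors $L_i,\dots,L_j$, listed from the socle to the top.

Let $\ca$ be the wide subcategory generated by $L_1,\dots,L_l$. It is the module category of the linearly oriented quiver $A_l$, and it has the tilting object
$$T_0=\bigoplus_{i=0}^m[1,2i+1]\oplus\bigoplus_{i=1}^mL_{2i+1}.$$
By (H2) we identify $\ca^\perp$ with $\coh\Y$, and we denote its Auslander-Reiten translation by $\sigma$. Its simple objects at the given point are $[0,l]$ and $L_{l+1},\dots,L_{w+l-1}$. Twisting $V$ and $L$ by a line bundle, we may assume that $L=[0,l]$. Then $T=V\oplus T_0$ is a tilting sheaf on $\X$. We have
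\begin{equation}\label{equation V}
\Hom(V,L_j)=0\ \ (0\leq j<l),\qquad\Hom(V,L_l)\neq0\neq\Hom(V,L_{l+1}).
\end{equation}
Indeed, the vanishing is Serre dual to $\Ext^1(L_{j+1},V)=0$. The rest holds because a nonzero object of finite length in $\ca^\perp$, such as $[0,l]$ or $L_{l+1}$, receives a nonzero morphism from the tilting bundle $V$.

We claim that $\Hom(V,\tau^{-1}V)=0$. By Serre duality in both categories, $\Hom(\sigma^{-1}V,Y)\cong\Hom(\tau^{-1}V,Y)$ naturally in $Y\in D^b(\ca^\perp)$. This isomorphism is induced by a morphism $\eta:\tau^{-1}V\rightarrow\sigma^{-1}V$, whose cone therefore lies in $D^b(\ca)$. So the kernel of $\eta$ has finite length, and $\eta$ is a monomorphism.

Let $f:V\rightarrow\tau^{-1}V$ and $g:\sigma^{-1}V\rightarrow L$. As $L$ is simple in $\ca^\perp$, the morphism $g\eta f$ is zero or surjective. If it were surjective, $\tau^{-1}V$ would map onto $L_l$, contradicting $\Hom(V,L_{l-1})=0$. So $g\eta f=0$ for all $g$. The choice of $V$ and $L$ gives $\eta f=0$, and the claim follows.

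Also $\Hom(T_0,\tau^{-1}V)=0$. Therefore $N=\tau^{-1}V\oplus N_0$, where $N_0\in\cz_T$ is a quotient of $\tau^{-1}T_0$. By Lemma \ref{lemma shape}, $N_0$ is a direct sum of copies of some of $L_2,\dots,L_{l+1}$. The tops and socles of the summands of $T_0$ are the $L_j$ with $j$ odd and $1\leq j\leq l$. Together with (\ref{equation V}), this shows that among $L_2,\dots,L_{l+1}$ exactly $L_2,L_4,\dots,L_{2m}$ lie in $\cz_T$.

Let $L_j$ be one of these $m$ sheaves. By (\ref{equation V}), $\Hom(\tau^{-1}V,L_j)=0$. By Proposition \ref{proposition W}(a) and (b), $\Hom(N,L_j)\neq0$. So $L_j$ is a summand of $N_0$. Hence $\End(N)$ is Morita equivalent to $\End(V)\times K^m$.
\end{proof}

We can now state the complete classification.

\begin{theorem}\label{theorem all}
A triangulated category is the singularity category of a connected cluster-tilted algebra if and only if it is triangle equivalent to one of the following:
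\begin{enumerate}
\item[(a)] $\cc_3(\Delta)$, where $\Delta$ is a finite acyclic quiver, possibly empty or disconnected;
\item[(b)] $\cc_3(\coh\Y)\coprod\big(\coprod_m\underline{\mod}S_3\big)$, where $\Y$ is a tubular or wild weighted projective line and $m\geq0$.
\end{enumerate}
No category belongs to both families. In {\rm(a)} the category determines $\Delta$ up to isomorphism and reflections. In {\rm(b)} it determines $m$, and $\Y$ up to isomorphism.
\end{theorem}
\begin{proof}
Recall that $\cc_3(\mod K)\simeq\underline{\mod}S_3$. By Theorem \ref{theorem structure}, Theorem \ref{theorem acyclic} and Lemma \ref{lemma shape}, no other category occurs. All the listed ones occur by Theorem \ref{theorem acyclic} and Proposition \ref{proposition realize sheaves}. The uniqueness statements follow from Lemma \ref{lemma recover}, Theorem \ref{theorem acyclic} and (H3).
\end{proof}

Finally, we fix the type. The Dynkin and Euclidean cases of part (a) below are known \cite{CGL,BO}.

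\begin{theorem}\label{theorem dichotomy}
Let $\ch$ be a connected hereditary category with a tilting object.
\begin{enumerate}
\item[(a)] Suppose that $\ch$ is derived equivalent to $\mod KQ$ with $Q$ Dynkin, Euclidean or with two vertices, or to $\coh\X$ with $\X$ of weight type $(3,3,3)$. Then every cluster-tilted algebra of type $\ch$ is CM-finite.
\item[(b)] In all other cases, some cluster-tilted algebra of type $\ch$ has singularity category $\cc_3(\ch)$. In particular, it is not CM-finite.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) We show that $\cw_T$ is of Dynkin type. This is clear if $Q$ is Dynkin. In the other two quiver cases there is no regular tilting module. The definition of $\cz_T$ is self-dual, so we may assume that $T$ has a preprojective summand. Choose an indecomposable one, $T_1$, such that no summand of $T$ is a proper predecessor of $T_1$.

Suppose that an indecomposable $X\in\cz_T$ has $\Ext^1(T_1,X)\neq0$. Then $\Hom(X,\tau T_1)\neq0$, so $X$ and $\tau X$ are proper predecessors of $T_1$. But $\tau X\in\ct$ by Proposition \ref{proposition W}(c), so some summand of $T$ maps nontrivially to $\tau X$. This contradicts the choice of $T_1$. Hence $\cw_T\subseteq T_1^\perp$. As $T_1$ is in the $\tau$-orbit of a projective module, $T_1^\perp$ is derived equivalent to the module category of $Q$ with one vertex removed. So it is representation-finite.

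For weight type $(3,3,3)$ we have $\tau^3\cong\mathrm{id}$. By Proposition \ref{proposition W}(c), $\Hom(N,\tau^{-1}N)=0$. Therefore
$$\Ext^1(N,\tau^{-1}N)\cong D\Hom(N,\tau^2N)\cong D\Hom(N,\tau^{-1}N)=0.$$
Since $N$ generates $D^b(\cw_T)$, we get $\Hom(X,\tau^{-1}X)=0$ for all $X\in\cw_T$. Every indecomposable sheaf lies in a tube of rank $1$ or $3$. So every indecomposable object of $\cw_T$ is quasi-simple in a tube of rank $3$, and hence rigid. A block of $\cw_T$ which is not of Dynkin type would contain an indecomposable object that is not rigid.

(b) The wild cases are Theorem \ref{theorem wild}. There remain the tubular types $(2,2,2,2)$, $(2,4,4)$ and $(2,3,6)$. In each of them there is a tilting sheaf with $\tau^2T\cong T$, by Jasso \cite[Theorem 1.2]{Ja}. Then
$$\Hom(T,\tau^{-1}T)\cong\Hom(T,\tau T)\cong D\Ext^1(T,T)=0.$$
So $R=0$ and $\cw_T=\ch$, and Theorem \ref{theorem structure} completes the proof.
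\end{proof}

\end{document}
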